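# How many representations force a minimal basis?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Nathanson proved that an asymptotic basis of order 2 contains a minimal one if every large $n$ has $C\log n$ representations, and asked what happens in higher order. We show that for every order $h\ge3$ the threshold is $n^{h-2+o(1)}$. If only pairwise disjoint representations are counted, the threshold is $\exp((\log n)^{\Theta(1)})$ for $h=3$, strictly between polylogarithmic and polynomial, and it is polynomial for $h\ge4$. As applications we obtain minimal bases in Waring's problem and in the ternary Goldbach problem.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$. A set $A\subseteq\mathbb N$ is an *asymptotic basis of order $h$* if its $h$-fold sumset $hA$ contains all large integers. It is *minimal* if no proper subset has this property. A *representation* of $n$ is a tuple $x\in A^h$ with sum $n$. Let $r_A(n)$ be the number of representations of $n$. Let $d_A(n)$ be the largest number of them that are pairwise *disjoint*, that is, have no entry in common.

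### Previous results

Not every asymptotic basis contains a minimal one. For $h=2$, Erdős and Nathanson [EN79] proved that $d_A(n)>c\log n$ is sufficient when $c>1/\log(4/3)$. Larsen and Larsen [LL] showed that $d_A(n)>\varepsilon\log n$ is not sufficient for small $\varepsilon$. Larsen [L] showed that containing a minimal basis, splitting into two bases, and $r_A(n)\to\infty$ are independent properties.

Erdős and Nathanson asked for an extension of their theorem to $h\ge3$; see [EN88], [N] and [B, Problem 870]. Turturean [T] showed that for $h\ge 3$ no bound of the form $r_A(n)\ge C\log n$ is sufficient, working with sums of at most $h$ terms. On the positive side, Erdős, Nathanson and Tetali [ENT] gave criteria involving additional structural hypotheses, and Chen [C] proved that the squares contain a minimal basis of order 4. To my knowledge, no nontrivial lower bound on $r_A$ or $d_A$ alone was known to be sufficient for any $h\ge3$.

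### New results

For $v\in\mathbb N^h$ put $|v|=\sum v_i$, and let $V$ be the set of non-constant vectors $v\in\mathbb N^h$ with $|v|\le h$. Call two representations $x,x'$ of $n$ *independent* if $v\cdot x\ne v\cdot x'$ for all $v\in V$. Let $i_A(n)$ be the largest number of pairwise independent representations. Greedy selection gives
$$\frac{r_A(n)}{4^h(n+1)^{h-2}}\le i_A(n)\le h^2d_A(n).\tag{1}$$
Indeed, $|V|\le4^h$, and each form $v\cdot x$ takes a given value on at most $(n+1)^{h-2}$ representations. Also, if every coordinate is injective on a family of tuples, then each member shares an entry with at most $h^2$ members.

Throughout, put
$$\alpha=1-\frac1{h+2},\qquad \rho(n)=\exp\big((\log n)^\alpha\big)=n^{o(1)}.$$

**Theorem 1.** *Let $h\ge2$, let $b>0$, and let $A\subseteq\mathbb N$ be infinite. Suppose that either*

(i) *$i_A(n)\ge\rho(n)^b$ for all large $n\in hA$, or*

(ii) *$h=3$ and $d_A(n)\ge\rho(n)^b$ for all large $n\in 3A$.*

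*Then there is $B\subseteq A$ such that $hB=hA$ and $hB\setminus h(B\setminus\{a\})$ is infinite for every $a\in B$. In particular, if $A$ is an asymptotic basis of order $h$, then it contains a minimal one.*

**Theorem 2.** *Let $h\ge3$. For each of the following conditions, there is an asymptotic basis $A$ of order $h$ that satisfies it for all large $n$ and contains no minimal asymptotic basis of order $h$.*

(a) *Both $i_A(n)$ and $d_A(n)$ are at least $\exp((\log n)^c)$, where $c>0$ is an absolute constant.*

(b) *(For $h\ge4$.) $d_A(n)\ge n^{c_h}$, where $c_h>0$ depends only on $h$.*

(c) *$r_A(n)\ge n^{h-2}/\omega(n)$, where $\omega(n)\to\infty$ is any prescribed function.*

**Corollary 3.** *Let $h\ge3$. Each of the following sets contains a minimal asymptotic basis of order $h$:*

1. *any $A$ with $r_A(n)\ge n^{h-2}\rho(n)$ for all large $n$;*
2. *any $A$ with $d_A(n)\ge\delta n$ for some $\delta>0$ and all large $n$;*
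3. *the set of positive $k$-th powers, if $k\ge2$ and $h>\min(2^k,k^2+k)$.*

*Moreover, some set of odd primes is minimal subject to every large odd integer being a sum of three of its elements.*

By Corollary 3(1) and Theorem 2(c), **the critical exponent for $r_A$ is exactly $h-2$**. For disjoint representations there are three regimes.

| Order | Lower bound on $d_A(n)$ that is not sufficient | Lower bound that is sufficient |
|---|---|---|
| $h=2$ | $\varepsilon\log n$ [LL] | $C\log n$ [EN79] |
| $h=3$ | $\exp((\log n)^c)$ | $\exp((\log n)^{4/5})$ |
| $h\ge4$ | $n^{c_h}$ | $\delta n$ |

We do not determine the optimal exponents in the last two rows.

The main tool for Theorem 1 is Lemma 4, which removes one integer from a sumset while preserving the others. Its induction on the number of colours adapts an idea of Haight [H] and Ruzsa [R]. Making one element essential at a time is the scheme of [EN79]. Theorem 2 uses fragile integers, or "canaries", as in [EN89], [LL] and [L]. Part (a) also uses the theorem of Kelley and Meka [KM], in the form given by Bloom and Sisask [BS].

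Implied constants may depend on $h$ and $b$. We write $\|\cdot\|$ for the distance to the nearest integer.

## 2. Removing one integer from a sumset

Let $V_0=\{v\in\mathbb N^h:1\le|v|\le h-1\}\subseteq V$. A family of tuples is *separated* if $x\mapsto v\cdot x$ is injective on it for each $v\in V_0$. Independent families are separated. For $h=3$, pairwise disjoint representations of $n$ are also separated, because the relevant forms are $x_i$, $2x_i$ and $n-x_i$.

**Lemma 4.** *Fix $h\ge2$, $b>0$ and $L$, and put $R(n)=\rho(n)^b$. The following holds for all sufficiently large integers $w$ and all $1\le k\le h$.*

*Let $\mathcal N$ be a set of positive integers. For each $n\in\mathcal N$, let $F_n\subseteq\mathbb N^h$ be a separated family of at least $R(n)$ tuples with sum $n$. Suppose that*
$$v\cdot x\ne w\quad\text{whenever }x\in F_n,\ v\in\mathbb N^h,\ |v|=k.\tag{2}$$
*Then there is a set $D\subseteq\mathbb N$, containing all integers in $[0,L]\cup(w,\infty)$, such that $w\notin kD$ and $|F_n\cap D^h|\ge R(n)^{1/2}$ for all $n\in\mathcal N$.*

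**Proof.** *Step 1: scales.* Define the real number $X$ by $R(X)=4hw$, and put
$$Y_0=X,\qquad Y_s=R(Y_{s-1})^{1/4}\ \ (1\le s\le h+1),\qquad Y=Y_{h+1},\qquad t=(\log X)^{1-\alpha}.$$
Then $\log Y_s\asymp(\log X)^{\alpha^s}$. So for large $w$ the $Y_s$ decrease, and $Y\to\infty$ as $w\to\infty$. Also $Y_1=(4hw)^{1/4}$. Since $\alpha^{h+2}>1/4\ge1-\alpha$, we have
$$t=o(\log R(Y)).\tag{3}$$

Let $\mathcal X$ consist of all tuples in $\mathbb N^h$ with sum at most $Y$, together with the members of $F_n$ for $Y<n\le X$. Since $hY<w$, condition (2) holds for every $x\in\mathcal X$.

*Step 2: colourings.* We define colourings $\chi_l:\mathcal X\to C_l$ for $1\le l\le k$. Each refines the previous one, and $\log|C_l|=O(t)$.

For $x\in\mathcal X$, the integer $\prod_{|v|=k}(v\cdot x-w)$ is nonzero and has size $X^{O(1)}$. The least prime $p$ not dividing it is therefore $O(\log X)$. Put $\chi_1(x)=(p,\ x\bmod p)$.

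Let $\eta=1/(8h)$ and $\beta=\frac12|V_0|^{-h}$. For $l\ge2$, put $t_l=\lceil K_lt\rceil$, where the constants $K_2,K_3,\dots$ are chosen successively to be sufficiently large. Choose maps $v_{l,j}:C_{l-1}\to V_0$, for $1\le j\le t_l$, with the following property.

> (∗) For any distinct $c_1,\dots,c_l\in C_{l-1}$ and any $u_1,\dots,u_l\in V_0$, at least $\beta t_l$ indices $j$ satisfy $v_{l,j}(c_m)=u_m$ for all $m\le l$.

Uniformly random maps have this property with positive probability. There are $(|C_{l-1}||V_0|)^l=e^{O(t)}$ conditions at most, with an implied constant independent of $K_l$. By Chernoff's bound, each fails with probability at most $e^{-\beta t_l/4}$.

For $1\le s\le h+1$ and $1\le j\le t_l$, choose a real frequency $\theta_{l,s,j}$ independently and uniformly from
$$\Theta_s=\{\theta\in[0,\eta/(hY_s)]:\ \|\theta w\|>1/4\}.$$
Since $Y_s=o(w)$, this set has measure $\gg1/Y_s$. Let $\chi_l(x)$ consist of $\chi_{l-1}(x)$ and the numbers $\lfloor8h\{\theta_{l,s,j}x_i\}\rfloor$ for all $s,j,i$, where braces denote the fractional part. Thus
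$$C_l=C_{l-1}\times\{0,\dots,8h-1\}^{h(h+1)t_l}.$$
The sets $C_l$ and the maps $v_{l,j}$ do not depend on the frequencies.

Say that $x$ *passes* at $(l,s,j)$ if
$$\big\|\theta_{l,s,j}\;v_{l,j}(\chi_{l-1}(x))\cdot x\big\|\le\eta .$$
A tuple with sum $n$ *excludes* $s$ if $Y_s<n<Y_{s-1}$. It excludes at most one $s$. Call $x\in\mathcal X$ *good* if, for each $2\le l\le k$ and each $s$ that it does not exclude, it fails to pass for fewer than $\beta t_l/h$ indices $j$.

A tuple with sum $n\le Y_s$ passes at every $(l,s,j)$, because $0\le \theta\, v\cdot x\le\theta hn\le\eta$. In particular, all tuples with sum at most $Y$ are good.

*Step 3: many tuples are good.* We first show that for any nonempty finite $S\subset\mathbb Z$,
$$\operatorname{meas}\Big\{\theta\in[0,1]:\ \#\{z\in S:\|\theta z\|\le\eta\}<\tfrac\eta2|S|\Big\}\le\frac4{\eta^2|S|}.\tag{4}$$
The function $f(y)=\max(0,1-\|y\|/\eta)$ has mean $\eta$, and its Fourier coefficients are nonnegative with sum 1. By orthogonality and the triangle inequality, $|S|^{-1}\sum_{z\in S}f(\theta z)-\eta$ has $L^2[0,1]$ norm at most $|S|^{-1/2}$. Chebyshev's inequality gives (4).

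Fix $n\in\mathcal N\cap(Y,X]$. Reveal the frequencies one at a time, in order of increasing $l$, while maintaining a family $F$ that initially equals $F_n$:

- Before level $l$, replace $F$ by its largest $\chi_{l-1}$-class.
- When $\theta_{l,s,j}$ is revealed, check whether a proportion at least $\eta/2$ of $F$ passes. If so, keep only the passing tuples. Otherwise leave $F$ unchanged and call the step *lost*.

Altogether $F$ shrinks by a factor $e^{O(t)}$. By (3), $|F|\ge R(n)^{1/2}$ at all times.

Suppose $n\ge Y_{s-1}$, so that $Y_s\le R(n)^{1/4}$. At step $(l,s,j)$, all members of $F$ use the same vector $v\in V_0$, and their values $v\cdot x$ are distinct. By (4), the probability that the step is lost, conditional on the past, is
$$O(Y_s/|F|)=O(R(n)^{-1/4})\le R(n)^{-1/5}.$$
For given $l$ and $s$, the probability of at least $\beta t_l/h$ lost steps is therefore at most
$$2^{t_l}R(n)^{-\beta t_l/(5h)}\le R(n)^{-\beta t_l/(6h)}\le n^{-2}.$$
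The last inequality holds when $K_l\ge12h/(b\beta)$, because $t\log R(n)\ge b\log n$.

Hence, with probability $1-O(n^{-2})$, every member of the final family is good. As $Y$ is large, we can fix the frequencies so that this holds for all $n\in\mathcal N\cap(Y,X]$.

Let $D$ consist of all entries of good tuples and all integers exceeding $w$. It contains all integers in $[0,Y]\supseteq[0,L]$, and the required bound on $|F_n\cap D^h|$ holds for $n\le X$. For $n>X$, separation shows that at most $h(w+1)\le R(n)/2$ members of $F_n$ have an entry at most $w$. So the bound holds for these $n$ too.

*Step 4: $w\notin kD$.* Suppose that $w=\sum_{r=1}^k x^{(r)}_{i_r}$, where the tuples $x^{(r)}$ are good. Let $l\le k$ be least such that $\chi_l$ takes at most $l$ values on $x^{(1)},\dots,x^{(k)}$.

If $l=1$, all the tuples have the same prime $p$ and are congruent modulo $p$. Then $w\equiv v\cdot x^{(1)}\pmod p$ for some $v$ with $|v|=k$, contrary to the choice of $p$.

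If $l\ge2$, then $\chi_{l-1}$ takes at least $l$ values. So $\chi_{l-1}$ and $\chi_l$ induce the same partition of $\{1,\dots,k\}$, into exactly $l$ classes. Let $y^{(m)}$ be one of the tuples in class $m$. Let $u_m$ be the sum of the unit vectors $e_{i_r}$ over $r$ in that class. Since there are at least two classes, $u_m\in V_0$.

Choose $s\le h+1$ that none of $y^{(1)},\dots,y^{(l)}$ excludes. By (∗) and goodness, there is an index $j$ such that, for every $m$, we have $v_{l,j}(\chi_{l-1}(y^{(m)}))=u_m$ and $y^{(m)}$ passes at $(l,s,j)$. Put $\theta=\theta_{l,s,j}$. For $r$ in class $m$, equality of the $\chi_l$-colours gives $\|\theta x^{(r)}_{i_r}-\theta y^{(m)}_{i_r}\|\le\eta$. Therefore
$$\|\theta w\|\le k\eta+\sum_{m=1}^l\|\theta\,u_m\cdot y^{(m)}\|\le2h\eta=\tfrac14,$$
contradicting $\theta\in\Theta_s$. ∎

## 3. Proofs of Theorem 1 and Corollary 3

**Proposition 5.** *Let $A$ satisfy the hypothesis of Theorem 1, and let $a\in A$ and $L\ge a$. One can delete finitely many elements of $A$, all exceeding $L$, to obtain a set $A'$ such that $hA'=hA$ and some $w\in hA'$ with $w>L$ has $a$ as an entry of each of its representations in $A'$.*

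**Proof.** Put $R(n)=\rho(n)^b$. Enlarge $L$ so that for $n>L$ the hypothesis applies and $R(n)$ exceeds a large constant depending on $h$.

Let $\Lambda>L$ be a large parameter. For $y\in A^{h-1}$ put $w=a+\sum y_i$. Call $y$ *admissible* if, whenever $\sigma$ is a sum of $j$ numbers from $\{y_1,\dots,y_{h-1}\}$, with repetition allowed and $0\le j\le h$, we have
$$|w-\sigma|>\Lambda,\qquad\text{or else}\qquad j=h-1\ \text{ and }\ w-\sigma=a.$$
Call a tuple $x$ *resonant* if $v\cdot x=w$ for some $v\in\mathbb N^h$ with $|v|=h$.

**Claim.** *For every $\Lambda$ there is an admissible $y$ such that each $n\in hA$ with $n>L$ and $n\ne w$ has a separated family $F_n$ of at least $R(n)^{1/3}$ non-resonant representations.*

In case (i), take all $y_i$ equal to one large element of $A$. This is admissible. An independent family of representations of $n\ne w$ has at most $|V|$ resonant members, which we discard.

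In case (ii), we choose $w$ by averaging. Call $(p,q)\in A^2$ *spread* if
$$p,\quad q,\quad|p-q|,\quad|p-2q|,\quad|2p-q|$$
all exceed $\Lambda+a$. Spread pairs are admissible, and the set $S$ of their sums is infinite. Let $r_2(s)$ count the ordered pairs in $A^2$ with sum $s$, and put
$$\mu(w)=\sum_{\substack{(p,q)\text{ spread}\\2p+q=w}}\frac1{r_2(p+q)}.$$
For every $X$ we have $\sum_{w\le X}\mu(w)\le|S\cap[0,X]|$, whereas $|(a+S)\cap[0,X]|\ge|S\cap[0,X]|-a$. So there are arbitrarily large $w\in a+S$ with $\mu(w)<2$. We show that any sufficiently large such $w$ works.

Suppose it fails for some $n$, and write $R=R(n)$. Take a maximal family of pairwise disjoint non-resonant representations of $n$, and let $U$ be the set of its entries. Then $|U|\le3R^{1/3}$, and every representation of $n$ avoiding $U$ is resonant. Such representations exist, so $n\ge w/3$ and $R$ tends to infinity with $w$.

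Now take at least $R$ pairwise disjoint representations of $n$. All but $|U|+1$ of them avoid $U\cup\{w/3\}$. Up to order, each of these has the form $(p,q,z)$ with $2p+q=w$. The values of $p$ are distinct, so all but $O(\Lambda+a)$ of the pairs $(p,q)$ are spread.

Fix one such triple, and let $p',q'\in A$ satisfy $p'+q'=p+q$. Then $(p',q',z)$ represents $n$. So either $p'$ or $q'$ lies in $U$, or $v\cdot(p',q',z)=w$ for some $v$ with $|v|=3$. The vectors $(1,1,1)$ and $(0,0,3)$ are impossible, and each of the other eight vectors determines $p'$. Hence $r_2(p+q)\le2|U|+8$. It follows that
$$\mu(w)\ge\frac{R-3R^{1/3}-O(\Lambda+a)}{6R^{1/3}+8}\ge2$$
when $w$ is large. This contradiction proves the claim.

Fix $y$ as in the claim. Call a pair $(k,w')=(h-j,\,w-\sigma)$ *forbidden* if $j<h$, $\sigma$ is a sum of $j$ of the $y_i$ as above, and $w-\sigma>\Lambda$. There are at most $4^h$ forbidden pairs.

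The only forbidden pair with $k=h$ is $(h,w)$, for which (2) already holds. For each other pair, separation lets us ensure (2) by discarding at most $4^h$ members of each $F_n$. Each family still has at least $R(n)^{1/4}$ members.

Apply Lemma 4 to the forbidden pairs in turn, passing each time to the surviving subfamilies and using the exponents $b/4,b/8,\dots$. This is permitted if $\Lambda$ is large in terms of $h,b,L$. Let $D$ be the intersection of the resulting sets, and put
$$A'=(A\cap D)\cup\{y_1,\dots,y_{h-1}\}.$$
Then $A\setminus A'$ is a finite subset of $(L,\infty)$. All representations of integers $n\le L$ survive, as do the representation $(a,y)$ of $w$ and a member of each $F_n$. So $hA'=hA$.

Finally, consider a representation of $w$ in $A'$. Suppose exactly $j$ of its entries lie among the $y_i$, and let $\sigma$ be their sum. The remaining entries lie in $D$ and sum to $w-\sigma\ge0$. By the choice of $D$, we have $w-\sigma\le\Lambda$. Admissibility now gives $j=h-1$ and shows that the remaining entry is $a$. ∎

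**Proof of Theorem 1.** Deleting a finite set destroys boundedly many members of any disjoint or independent family. So $A'$ again satisfies the hypothesis, with $b/2$ in place of $b$, and Proposition 5 can be iterated.

Let $a_1,a_2,\dots$ list each element of $A$ infinitely often. At step $i$, if $a_i$ has not been deleted, apply Proposition 5 to it, with $L$ larger than $i$, $a_i$ and all earlier values of $w$. Let $B$ be the set of elements never deleted.

Every initial segment eventually stabilizes, so $hB=hA$. For each $a\in B$, we have produced infinitely many $w\in hB$ all of whose representations in $B$ use $a$. ∎

**Proof of Corollary 3.** Part 1 follows from (1) and Theorem 1. So does the statement about primes, since Vinogradov's theorem gives $\gg n^2/\log^3n$ representations of every large odd $n$ by three odd primes [V].

For part 2 we use Green's removal lemma [G]. It states that if subsets $A_1,\dots,A_h$ of an abelian group of order $N$ contain $o(N^{h-1})$ zero-sum tuples, then all these tuples can be destroyed by deleting $o(N)$ elements. Apply it modulo $hn+1$ to $h$ copies of $A\cap[0,n]$, one of them translated by $-n$. It shows that $d_A(n)\ge\delta n$ implies $r_A(n)\gg_\delta n^{h-1}$, so part 1 applies.

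For part 3, put $P=n^{1/k}$ and $f(\xi)=\sum_{1\le z\le P}e^{2\pi i\xi z^k}$. In the stated range of $h$,
$$r_A(n)\gg P^{h-k},\qquad\int_0^1|f|^{h-1}\ll_\varepsilon P^{h-1-k+\varepsilon}.$$
For $h>2^k$ these are Hua's results [V, Chapter 2]. For $h>k^2+k$ they are standard consequences of the main conjecture in Vinogradov's mean value theorem [BDG].

Let $v\in V$. By orthogonality, the number of representations with a prescribed value of $v\cdot x$ is at most
$$\iint_{[0,1]^2}\prod_i|f(\xi+v_i\zeta)|\,d\xi\,d\zeta\le\sum_{i,j:\,v_i\ne v_j}\iint_{[0,1]^2}|f(\xi+v_i\zeta)|^{h-1}|f(\xi+v_j\zeta)|\,d\xi\,d\zeta .$$
The inequality holds pointwise: take $i$ to index a largest factor. Each integral on the right equals $\int|f|^{h-1}\int|f|\ll P^{h-k-1/2+\varepsilon}$. Greedy selection gives $i_A(n)\gg P^{1/2-\varepsilon}$, and Theorem 1 applies. ∎

## 4. Integers with prescribed representations

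From now on $h\ge3$. All three parts of Theorem 2 use the construction in this section.

Let $K$ be a positive multiple of 4. Let $H\ge K$, $m\ge0$, $P\ge1$ and $g$ be integers satisfying
$$g\ge C_0(m+1)P^hH/K,\tag{5}$$
where $C_0=C_0(h)$ is large. Put $G_i=Kg^i$ and $G=G_h$. Call the digits $\lfloor g/2\rfloor+2hs$, for $1\le s\le m$, *special*. For $1\le i\le h-1$ and $0\le d<g$, define the integer intervals
$$I_0=[0,\,G_1-(h+1)K],\qquad I_{i,d}=dG_i+\begin{cases}[0,K]&\text{if $d$ is special},\\ [0,(h+3)K]&\text{otherwise.}\end{cases}$$
Let $Z$ be the union of these intervals and $[G,\infty)$.

A *gap* is a number $\sum_{i=1}^{h-1}d_iG_i+G_1-K$ in which all the $d_i$ are special. There are $m^{h-1}$ gaps. They lie in $[G/2,\,3G/5]$ and are at least $G_1$ apart. The *canary* $N_s$ is the gap whose digits all equal the $s$-th special digit.

A *box at $n$*, of radius $\ell$ and step $\Delta$, is a list of $h$ progressions
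$$P_i=\{c_i+\Delta u:|u|\le\ell\}\subseteq[\ell,\infty)\qquad\text{with }\textstyle\sum_i c_i=n.$$
All its elements are at most $2n$.

**Lemma 6.**

(a) *Every $n\ge hK/2$ at distance more than $hK$ from all gaps has a box in $Z$ of radius $K/4$ and step 1.*

(b) *No canary lies in $hZ$.*

(c) *If $s\ne s'$ and $|e|\le G_1/2$, then $N_s-N_{s'}+e$ is not a sum of at most $h-2$ elements of $Z$.*

**Proof.** Given digits $d_1,\dots,d_{h-1}$, let $\lambda$ be the total length of $I_0,I_{1,d_1},\dots,I_{h-1,d_{h-1}}$. If all the digits are special, then $\lambda=G_1-2K$. Otherwise $G_1+hK\le\lambda<2G_1-K$.

(a) If $n\ge G+hK/2$, take $h-1$ centres equal to $K/2$; the last centre is then at least $G+K/2$. Otherwise write $n-hK/2=\sum d_iG_i+r$ with $0\le r<G_1$. If $r\le\lambda-hK$, then $n$ is a sum of one point from each of the $h$ intervals above, each at distance at least $K/2$ from both endpoints. These points are the centres of a box. If $r>\lambda-hK$, then all the digits are special and $n$ is within $(h/2+1)K\le hK$ of the corresponding gap.

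For (b) and (c), consider a sum less than $G$ of at most $h$ elements of $Z$. Assign each summand to an interval containing it. Say that it has type 0 if the interval is $I_0$, and type $i$ if the interval is some $I_{i,d}$.

- If type $i\ge1$ is absent, each summand has least residue at most $G_i$ modulo $G_{i+1}$. So the sum has least residue at most $hG_i$.
- If type 0 is absent, the sum has least residue at most $h(h+3)K$ modulo $G_1$.

(b) These observations show that a representation of $N_s$ has exactly one summand of each type. If $d_i$ are the digits used, then $N_s-\sum d_iG_i$ lies in $[0,\lambda]$ and is congruent to $-K$ modulo $G_1$. So it equals $G_1-K$. The digits are then those of $N_s$, giving $\lambda=G_1-2K$, a contradiction.

(c) The number is negative if $s<s'$. Otherwise it equals $d(G_1+\dots+G_{h-1})+e$ with $2h\le d\le g/2$. All of the types $1,\dots,h-1$ are then needed. ∎

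We now add elements to $Z$. A *packet* is specified by a size $k\in[2,h]$, a gap to which it is *attached*, and an integer *target* within $H$ of that gap. Packets of size less than $h$ must be attached to canaries. Different packets may have the same specification.

**Lemma 7.** *Given at most $P$ packets, one can choose for each packet $\pi$, of size $k$, a vector $p_\pi\in\mathbb N^k$ whose sum is its target, so that the intervals $J_{\pi,i}=[p_{\pi,i}-H,\,p_{\pi,i}+H]$ lie in $[G/(9h),G)$ and the following hold.*

(i) *Write $N_s$ as a sum of $h$ numbers, each assigned to one of the sets $Z$, $J_{\pi,i}$ that contains it. Then there is a packet attached to $N_s$ such that exactly one summand is assigned to each of its intervals, and all other summands are assigned to $Z$.*

(ii) *If $\pi\ne\pi'$ both have size $k$, and $v\in\mathbb N^k$ is non-constant with $|v|\le h$, then $|v\cdot p_\pi-v\cdot p_{\pi'}|>2hH$.*

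**Proof.** Choose the first $k-1$ coordinates of each $p_\pi$ independently and uniformly from the integers in $[G/(8h),G/(4h)]$. The target determines the last coordinate. All the intervals then lie in the stated range.

If $v$ is non-constant, $v\cdot p_\pi$ is a non-constant affine function of the random coordinates. So it takes any given value with probability $O(1/G)$. Hence (ii) fails with probability $O(P^2H/G)$.

For a sum as in (i), let $v_\pi$ record how many summands are assigned to each interval of $\pi$. There are $O(mP^h)$ choices of $s$ and $(v_\pi)_\pi$. Fix a choice in which some $v_\pi$ is non-constant. At most $h-1$ summands are then assigned to $Z$, and they lie in $Z\cap[0,G)$, which is covered by $O(g)$ intervals of length $K$. So $\sum_\pi v_\pi\cdot p_\pi$ must lie in a fixed set of size $O(g^{h-1}H)$. This has probability $O(H/(Kg))$. By (5), we can choose the $p_\pi$ so that (ii) holds and none of these events occurs.

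In any sum as in (i), every $v_\pi$ is now constant. They are not all zero, by Lemma 6(b). Two complete packets, or two copies of one, would contribute more than $3G/5$. So exactly one packet is used, once.

Let this packet have size $k$ and be attached to the gap $N$. The other $h-k\le h-2$ summands add up to $N_s-N+e$, where $|e|\le(h+1)H\le G_1/2$. If $k=h$, the spacing of the gaps gives $N=N_s$. If $k<h$, then $N$ is a canary, and Lemma 6(c) gives $N=N_s$. ∎

**Fillers.** Given a modulus $M\ge2$, the *filler* of a gap $N$ is a packet of size $h$, attached to $N$, with target $N$. We omit the subscript $\pi$.

- If $N$ is not a canary, we select all integers in its intervals.
- If $N$ is a canary, we select the integers in $J_i$ congruent to $p_i$ modulo $M$ for $i<h$, and the integers in $J_h$ *not* congruent to $p_h$.

Thus a canary is never a sum of one selected integer from each interval of its filler.

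## 5. Proof of Theorem 2

### 5.1. Part (c)

Start with $A\supseteq[0,L_1]$ for a large $L_1$, and proceed in stages. At a stage with input $L$, the set $A\cap[0,L]$ is already fixed. The stage treats the least element $a$ of this set not treated earlier.

Take $M=CL$, where $C=C(h)$ is a large integer. Take $K$ large in terms of $M$ and $\omega$, and set $m=1$, $P=2$, $H=4hK$. We can satisfy (5) with $g$ depending only on $h$, so $G\asymp K$.

There is one gap $N$, and it is a canary. Apply Lemma 7 to its filler and to a second packet of size $h-1$ with target $N-a$. From each interval $J_i$ of the second packet, select the integers congruent to $p_i$ modulo $M$. Let $A\cap(L,G]$ consist of all selected integers and all elements of $Z\cap(L,G]$ outside
$$E=\{x\equiv a\ (\mathrm{mod}\ M):\ a<x\le a+hH\}.$$
All selected integers exceed $a+hH$, so $A$ avoids $E$. The next stage has input $G$, and it puts all of $(G,8hG]$ into $A$.

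By Lemma 7(i), every representation of $N$ uses the second packet. Its remaining entry is congruent to $a$ modulo $M$ and is at most $a+hH$, so it equals $a$. Each element of $A$ is treated at some stage. Hence every subbasis of $A$ omits only finitely many elements.

We now count representations of $n\in[4hL,4hG)$.

- If $n<hK/2$, there are $\gg n^{h-1}$ tuples with sum $n$ and entries in $[n/(2h),n]\subseteq I_0\cap(L,G]$. Only $O((n/M+1)n^{h-2})$ of them meet $E$, so $r_A(n)\gg n^{h-1}$.
- If $n\ge hK/2$ and $|n-N|>hK$, Lemma 6(a) gives $\gg K^{h-1}$ tuples. Only $O((K/M+1)K^{h-2})$ of them meet $E$, so again $r_A(n)\gg n^{h-1}$.
- If $|n-N|\le hK$ and $n\not\equiv N\pmod M$, the filler gives at least $(K/M)^{h-1}$ representations. If $|n-N|\le hK$ and $n\equiv N\pmod M$, then $a$ and the second packet give at least $(K/M)^{h-2}$. In each case, choose all but the last packet entry among the selected integers in $[p_i,p_i+K]$.

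Taking $K$ large enough gives $r_A(n)\ge n^{h-2}/\omega(n)$ for all large $n$.

All the representations just counted have entries at least $a$, and $a$ tends to infinity with the stage. So deleting any finite set from $A$ leaves a basis. The subbases of $A$ are therefore exactly its cofinite subsets, and none is minimal. ∎

### 5.2. The construction for parts (a) and (b)

Let $\Gamma=\{1,2,3,4,8\}\subset\mathbb Z/11\mathbb Z$, and let $\Omega$ be its complement. Then
$$0\in\Omega,\qquad\Gamma+\Gamma=\Omega+\Omega=\mathbb Z/11\mathbb Z.$$
We construct a set $A^*$ and put $A=\{x\in A^*:x\bmod11\in\Omega\}$. The construction depends on an integer-valued function $R(L)\to\infty$, with $2\le R(L)\le L$, to be chosen later.

Start with $A^*\supseteq[0,L_1]$ for a large $L_1$. At a stage with input $L$, the set $A^*\cap[0,L]$ is already fixed. Put $R=R(L)$, and list the following *tests*.

- A *progression test* is an $R$-term arithmetic progression $T\subseteq A\cap[R,L]$. Its *witnesses* are the 1-tuples $(x)$ with $x\in T$.
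- A *pair test*, used only in part (b), is an integer $t\le L$ with residue in $\Gamma$ such that at least $R$ pairs in $A^2$ have sum $t$. Its *witnesses* are all such pairs.

Let $m=O(L^2)$ be the number of tests. Set $K=8L$, $M=11hK+1$ and $H=2KM$.

Give every gap a filler. For each witness of the $s$-th test, with $j$ entries and sum $\sigma$, attach to $N_s$ a packet of size $h-j\ge2$ and target $N_s-\sigma$. There are $L^{O(1)}$ packets. So we may satisfy (5) with $G\le L^C$, where $C$ depends only on $h$ and not on the function $R$.

Apply Lemma 7. From each interval of a witness packet, select just one integer, in such a way that the selected integers have residues in $\Omega$ and sum to the target. This is possible because $\Omega+\Omega=\mathbb Z/11\mathbb Z$. Let $A^*\cap(L,G]$ consist of $Z\cap(L,G]$ and all selected integers. The next stage has input $G$.

The construction has the following three properties, with $\gamma=1/(C+1)$.

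**(A)** *Every representation of $N_s$ in $A$ consists of a witness of the $s$-th test together with entries exceeding $L$. Every witness extends to such a representation.*

Since $[0,L]\subseteq I_0$, Lemma 7(i) applies. The filler cannot be used, so a witness packet is used. The remaining entries lie in $A$ and have the corresponding sum $\sigma$, so they form a witness. The converse holds by construction.

**(B)** *Every large $n$ that is not a canary has a box in $A^*$ of radius $\lfloor n^\gamma\rfloor$ whose step is coprime to 11. It also has a box in $A$ of radius $\gg n^\gamma$.*

Choose the stage with $4hL\le n<4hG$, so that $2L\ge n^\gamma$. If $n$ is more than $hK$ from all gaps, Lemma 6(a) gives a box of radius $2L$ in $Z\cap[2L,8hG]$. This set lies in $A^*$, because the next stage includes $(G,8hG]$.

Otherwise $n=N+e$ for a gap $N$, where $|e|\le hK<M$, and $e\ne0$ if $N$ is a canary. The filler then contains a box with centres $p_1,\dots,p_{h-1},p_h+e$, step $M$ and radius $K$.

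For the last assertion, move the centres by $O(1)$ steps so that their residues lie in $\Omega$ and their sum is unchanged. Then multiply the step by 11.

**(C)** *For large non-canaries $n$, both $i_A(n)$ and $d_A(n)$ are $\gg n^\gamma$. For every canary, $d_A(N_s)\ge R/h^2$. For the canary of a progression test, $i_A(N_s)\ge R$.*

Put $q_i=(h+1)^i$ for $i<h$ and $q_h=-\sum_{i<h}q_i$. For $v\in V$,
$$v\cdot q=\sum_{i<h}(v_i-v_h)(h+1)^i\ne0,$$
since the coefficients have absolute value at most $h$ and are not all zero. In a box with centre vector $c$ and step $\Delta$, the tuples $c+\Delta uq$ are therefore pairwise independent. With (B) and (1), this proves the first assertion.

On the representations of $N_s$ obtained from its witnesses, each coordinate is injective, by Lemma 7(ii). This proves the second assertion.

For a progression test, these representations have the form $(x,z_1,\dots,z_{h-1})$ with $x\in T$. Let $v=(v_1,v')\in V$. If $v'$ is non-constant, Lemma 7(ii) shows that the form takes distinct values on them. If $v'=(c,\dots,c)$, its value is $cN_s+(v_1-c)x$ with $v_1\ne c$, so the values are again distinct.

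### 5.3. Part (b)

Let $h\ge4$ and $R(L)=\lfloor L^{\gamma/(2C)}\rfloor$. Since $N_s\le L^C$, property (C) gives $d_A(n)\ge n^{c_h}$ for all large $n$.

Let $D\subseteq A$ be an asymptotic basis of order $h$. By (A), $D$ contains a witness of every test at every sufficiently late stage.

For a large non-canary $n$, take a box $P_1,\dots,P_h$ in $A^*$ from (B), with centres $c_i$, step $\Delta$ coprime to 11, and radius $\ell=\lfloor n^\gamma\rfloor$. Consider the first stage whose input satisfies $L\ge2n$. Then $L\le(2n)^C$, so $R=o(\ell)$. The progression $P_h$ contains an $R$-term progression of multiples of 11 within $O(R)$ steps of $c_h$. This is a test, so $D$ contains one of its elements.

In particular, $D$ contains a multiple $a$ of 11. Fix it. We show that $D\setminus\{a\}$ is a basis.

No witness of a pair test contains $a$, since its other entry would have residue in $\Gamma$. No progression test at a late stage contains $a$, since $R\to\infty$. By (A), all large canaries lie in $h(D\setminus\{a\})$.

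Now let $n$ be a large non-canary, with box and stage as above. If $h$ is odd, choose $x\in D\cap P_h$ within $O(R)$ steps of $c_h$; then $x\ge\ell>a$. If $h$ is even, put $x=0$. Let $k=\lfloor h/2\rfloor\ge2$. Every residue modulo 11 is a sum of $k$ elements of $\Gamma$, and $\Delta$ is invertible modulo 11. So we can write
$$n-x=t_1+\dots+t_k,\qquad t_i=c_{2i-1}+c_{2i}+\Delta u_i,\qquad u_i=O(R),\qquad t_i\bmod11\in\Gamma.$$
At least $\ell$ pairs in $P_{2i-1}\times P_{2i}$ sum to $t_i$. Among any 11 consecutive such pairs, at least one lies in $A^2$. Thus each $t_i$ is a pair test, and so it is a sum of two elements of $D\setminus\{a\}$. Hence $n\in h(D\setminus\{a\})$, and $D$ is not minimal. ∎

### 5.4. Part (a)

**Lemma 8.** *There is an absolute constant $c_0\in(0,1)$ such that the following holds for $h\ge3$ and all $\ell$ large in terms of $h$. Let $R\le\exp((\log\ell)^{c_0})$. If each of $D_1,\dots,D_h\subseteq[-\ell,\ell]$ meets every $R$-term arithmetic progression in $[-\ell,\ell]$, then $0\in D_1+\dots+D_h$.*

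**Proof.** We first state the results we use. For a Bohr set $B$ of rank $d$, let $B_\kappa$ be the Bohr set obtained by multiplying its width by $\kappa$. Then $|B_\kappa|\ge(\kappa/4)^d|B|$ for $0<\kappa<1$. The set $B$ is *regular* if
$$\big||B_{1+\kappa}|-|B|\big|\le100d|\kappa||B|\qquad\text{whenever }|\kappa|\le1/(100d).$$
Let $\mu_S$ denote the uniform probability measure on $S$.

The following is [BS, Theorem 5] with $\epsilon=1/4$ and $k=1$. Fix $\delta\in(0,1)$. Let $E\subseteq\mathbb Z/q\mathbb Z$ have density $\sigma>0$, and let $p\ge1$. Then there are regular Bohr sets $B$ and $B'=B_\kappa$ of rank $d$, with $\kappa\asymp\delta\sigma/d$, and a set $E'\subseteq B$ contained in a translate of $E$, such that
$$d+\log(q/|B|)\ll_\delta\big(p\log(2/\sigma)\big)^{O(1)},\qquad|E'|\ge\tfrac34\sigma|B|,$$
and
$$\Big(\frac1{|B'|}\sum_{y\in B'}\big|(\mu_{E'}-\mu_B)*(\mu_{E'}-\mu_B)(y)\big|^p\Big)^{1/p}\le\frac1{4|B|}.\tag{6}$$

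To prove the lemma, we may assume $R=\lfloor\exp((\log\ell)^{c_0})\rfloor$. Put $U=\lfloor\ell/4\rfloor$. Each of $D_1,D_2$ has at least $U/(2R)$ elements in $[1,U]$. By averaging over differences, there are an integer $t$ and a set $E$ with
$$E\subseteq D_1\cap[1,U],\qquad E+t\subseteq D_2\cap[1,U],\qquad|E|\ge U/(8R^2).$$
Embed $E$ in $\mathbb Z/q\mathbb Z$ for a prime $q\in(4U,8U)$. Apply the quoted theorem with $p=\lceil\log(4R)\rceil$ and a small absolute constant $\delta$.

For $y\in B'$ we have $B_{1-\kappa}\subseteq y-B$. If $\delta$ is small enough, regularity therefore gives $\mu_{E'}*\mu_B(y)\ge7/(8|B|)$. Also $\mu_B*\mu_B(y)\le1/|B|$. So when $y\notin E'+E'$, the convolution in (6) is at most $-3/(4|B|)$. By (6), such $y$ make up a proportion at most $3^{-p}\le1/(4R)$ of $B'$.

Put $\tau=1/(400dR^2)$. If $c_0$ is small enough, then
$$|B'_\tau|\ge q\exp\big(-(\log R)^{O(1)}\big)>1.$$
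Choose a nonzero $z\in B'_\tau$, and let $y$ be uniform in $B'$. For each $0\le j<R$, regularity shows that $y+jz\notin B'$ with probability at most $1/(4R)$. Hence $y+jz\notin E'+E'$ with probability at most $1/(2R)$. By the union bound, $E'+E'$ contains an $R$-term progression modulo $q$, and so does $E+E$.

Since $E+E\subseteq[2,2U]$ and $q>4U$, this is a progression of integers. So $(D_1+D_2)\cap[2,2U]$ contains an $R$-term progression $Q$. Choose $e\in D_4+\dots+D_h$ with $0\le e\le hR$, taking $e=0$ if $h=3$. The progression $-Q-e$ lies in $[-\ell,\ell]$, and therefore meets $D_3$. ∎

To prove Theorem 2(a), use only progression tests, with $R(L)=\lfloor\exp((\log L)^{c_0/2})\rfloor$. By (C), both $i_A(n)$ and $d_A(n)$ are at least $\exp((\log n)^{c_0/3})$ for all large $n$.

Let $D\subseteq A$ be an asymptotic basis of order $h$, and let $n$ be a large non-canary. By (B), there is a box $P_1,\dots,P_h$ at $n$ in $A$, with centres $c_i$, step $\Delta$ and radius $\ell\gg n^\gamma$. At the first stage with input $L\ge2n$, we have $L\le(2n)^C$. Hence $R(L)\le\exp((\log\ell)^{c_0})\le\ell$.

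Every $R(L)$-term progression inside any $P_i$ is thus a test at this stage, and by (A) it meets $D$. Apply Lemma 8 to the sets $D_i=\{u\in[-\ell,\ell]:c_i+\Delta u\in D\}$. It gives a representation of $n$ in $D$ with all entries at least $\ell$.

By (A), every representation of a canary from a stage with input $L$ has all entries at least $R(L)$. So every large $n$ has a representation in $D$ whose least entry tends to infinity with $n$. Deleting any finite set from $D$ leaves a basis, and $D$ is not minimal. ∎
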